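\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ad}{ad}
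\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\low}{low}

\begin{document}

\title[Differential multiplicity and Jordan algebras]{Differential multiplicity of a fat point\\ and Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ait El Manssour and Pogudin proved that the lengths of the truncations of the arc space of $x^m=0$ have generating series $\frac{m}{1-mt}$. They asked which fat points of multiplicity $m$ share this property, and proposed the growth rate of the lengths as a multiplicity for solutions of differential equations.
We show that this growth rate always exists, and that for a fat point it equals $m$ exactly when the series is $\frac{m}{1-mt}$.
Our main result is that a homogeneous Gorenstein fat point has this series if and only if its Macaulay dual form is a product of powers of generic norms of simple Jordan algebras.
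We also settle the question for all intersection points of two plane curves.
In both cases the truncation of order one decides the answer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}
Let $\bx=(x_1,\ldots,x_n)$, and let $A=\CC[\bx]/I$ be a fat point of multiplicity $m=\dim A$ at the origin.
Its arc space is cut out by the differential ideal $I^{(\infty)}$ that $I$ generates in the ring $\CC[\bx^{(\infty)}]$ of differential polynomials.
Truncating arcs at order $h$ gives a finite scheme. We record the lengths of these schemes:
\[
 \ell_h:=\dim \CC[\bx^{(\leqslant h)}]\big/\bigl(I^{(\infty)}\cap \CC[\bx^{(\leqslant h)}]\bigr),
 \qquad D_I(t):=\sum_{h\geqslant0}\ell_h t^h .
\]
Ait El Manssour and Pogudin~\cite{AP1} proved that
\begin{equation}\label{eq:series}
 D_I(t)=\frac{m}{1-mt}
\end{equation}
for $I=\langle x^m\rangle$. In several variables, their computations agreed with~\eqref{eq:series} for some ideals and contradicted it for others. They asked when it holds, and what the series says about the scheme~\cite[Question~5.3]{AP1}.

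We answer this question for homogeneous Gorenstein ideals. Such an ideal consists of the differential operators with constant coefficients that annihilate a single form $\varphi$. We prove that \emph{\eqref{eq:series} holds if and only if, after a linear change of variables,
\[
 \varphi=N_1^{k_1}\cdots N_r^{k_r},
\]
where the $N_i$ are generic norms of simple Jordan algebras, in disjoint sets of variables.}
Thus each $N_i$ is one of the following:
\begin{itemize}
\item a variable, or a nondegenerate quadratic form in at least three variables;
\item the determinant of a generic or generic symmetric matrix;
\item the Pfaffian of a generic skew-symmetric matrix;
\item the Cartan cubic in $27$ variables.
\end{itemize}
The ideal $\langle x^m\rangle$ corresponds to the one-dimensional Jordan algebra. For every form outside the list, \eqref{eq:series} fails already in the coefficient of $t$, and $\ell_h/m^{h+1}$ tends to zero exponentially.

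\subsection{Motivations and related results}
\begin{itemize}[leftmargin=12pt]
\item In \emph{algebraic geometry}, $D_I(t)$ is a version with multiplicities of the geometric Poincar\'e series of Denef and Loeser~\cite{DL}. Formula~\eqref{eq:series} was extended to $\langle x_1,\ldots,x_n\rangle^2$ in~\cite{AP2}. Our results go in the converse direction as well: they recover the structure of a scheme from the series. For example, a Gorenstein fat point with $\ell_1=m^2$ is necessarily weighted homogeneous and has the hard Lefschetz property (Theorem~\ref{thm:structure}).

\item In \emph{differential algebra}, B\'ezout-type theorems are upper bounds~\cite{Bi}. With a view to an equality, it was proposed in~\cite{AP1} to take the growth rate of $\ell_h$ as the multiplicity of a solution, and it was asked whether $\ell_h/m^{h+1}\to1$ for all fat points~\cite[Question~5.2]{AP1}. We show that the growth rate is well defined for any isolated solution, and that the answer to the question is negative. For a homogeneous complete intersection, the growth rate is the product of the degrees only if the ideal is generated by powers of linear forms (Corollary~\ref{cor:bezout}). For two plane curves, we determine exactly when it is the intersection multiplicity (Theorem~\ref{thm:plane}).

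\item In \emph{representation theory}, the algebras on our list are known. They are attached to the Hermitian symmetric spaces of tube type, and were studied for their Lefschetz properties by Looijenga and Lunts~\cite[\S2]{LL} and by Nagaoka and Wachi~\cite{NW}. As noted in~\cite{AP1}, the case $\langle x^m\rangle$ of~\eqref{eq:series} also follows from work of B.~Feigin and E.~Feigin on $\mathfrak{sl}_2$~\cite{FF}. In the same spirit, we deduce~\eqref{eq:series} for Jordan algebras from a theorem of Fourier and Littelmann on Demazure modules~\cite{FLi}. The main new point is that there are no other homogeneous Gorenstein examples.
\end{itemize}

\subsection{Overview of the proof}
Let $d$ be the socle degree of a Gorenstein fat point $A$. If $\ell_1=m^2$, then $(x')^{2d}\neq0$ on the arc space for some $x$. From this one nonvanishing statement we deduce that certain second derivatives generate a free $A$-module. Since $A$ is injective over itself, that module splits off, and the projections onto it give \emph{second-order differential operators on $A$}. Together with the multiplication operators they generate a Lie algebra. In the homogeneous case we identify it as a Tits--Kantor--Koecher algebra. The operators are then the Bessel operators of Jordan theory (cf.~\cite[Ch.~XV]{FK}).

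The \emph{upper bound} on $\ell_h$ comes from letting two points of the formal disc collide. For the \emph{lower bound} in the plane, we let several points collide and compare $A$ with its tangent cone, which is monomial. Both arguments draw on the fusion products of Feigin and Loktev~\cite{FLo} and on the degeneration in~\cite[\S4.2]{AP1}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation and recalls facts about Jordan algebras. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} gives examples and describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}[Fat points]
A fat point is a finite-dimensional local $\CC$-algebra $A$, with maximal ideal $\fm$. We assume that $m:=\dim A\geqslant2$. The \emph{socle degree} $d$ is the largest integer with $\fm^d\neq0$. The \emph{tangent cone} is $G:=\bigoplus_i\fm^i/\fm^{i+1}$. By polarization, $x^d\ne0$ for all $x$ in a dense open subset of $\fm$.

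We call $A$ \emph{Gorenstein} if its socle is one-dimensional. The socle is then $\fm^d=\CC s$, every nonzero ideal contains $s$, and $\Hom_A(-,A)$ is exact and preserves the dimensions of finite modules.
\end{notation}

\begin{notation}[Arcs]
For $A=\CC[\bx]/I$, put $R=R(A):=\CC[\bx^{(\infty)}]/I^{(\infty)}$. This algebra is graded by the \emph{total order}, the sum of the orders of the factors of a monomial. Its component of total order zero is $A$. Let $R_h$ be the subalgebra generated by the $a^{(i)}$ with $a\in A$ and $i\leqslant h$, so that $\ell_h=\dim R_h$. These objects depend only on $A$. The map
\[
 a\mapsto a(t):=\sum_{i\geqslant0}a^{(i)}t^i/i!
\]
is a ring homomorphism $R\to R[\![t]\!]$.
\end{notation}

\begin{definition}[Full fat points]
A fat point is \emph{full} if $\ell_h=m^{h+1}$ for all $h$, that is, if~\eqref{eq:series} holds.
\end{definition}

\begin{definition}[Differential operators]
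The operators on $A$ of order $\leqslant0$ are the multiplications by elements of $A$. An operator $\cD\in\End_\CC A$ has order $\leqslant j$ if $[\cD,a]$ has order $\leqslant j-1$ for all $a\in A$.
\end{definition}

The commutator of operators of orders $\leqslant i$ and $\leqslant j$ has order $\leqslant i+j-1$. An operator of order $\leqslant1$ is a multiplication plus a derivation. It preserves each $\fm^i$, since derivations preserve the nilradical in characteristic zero. By induction on $i$, an operator of order $\leqslant2$ maps $\fm^i$ into $\fm^{i-1}$.

\begin{notation}
Let $\Delta$ be the kernel of the multiplication map $A\otimes A\to A$. The operators of order $\leqslant j$ form the space $\Hom_A\bigl((A\otimes A)/\Delta^{j+1},A\bigr)$. We put
\[
 w(A):=\sum_{j}j\cdot\dim\Delta^j/\Delta^{j+1}.
\]
\end{notation}

\begin{definition}[Jordan forms]
For a nonzero form $\varphi$ on a vector space $J$, let $A_\varphi:=\Sym(J)/\Ann\varphi$, where $J$ acts by directional derivatives. We call $\varphi$ a \emph{Jordan form} if, up to a scalar, $\varphi=N_1^{k_1}\cdots N_r^{k_r}$ with $k_i\geqslant1$, where $J=J_1\oplus\cdots\oplus J_r$ and $N_i$ is the generic norm of a simple Jordan algebra structure on $J_i$.
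\end{definition}

By Macaulay duality, a graded Gorenstein fat point generated in degree one is $A_\varphi$, where $\varphi$ is defined on the elements of degree one by $x^d=\varphi(x)s$.

\begin{remark}[The Tits--Kantor--Koecher correspondence]\label{rem:tkk}
We use the following classical facts; see \cite[Ch.~VIII]{Ja}, \cite{FK}, \cite[\S2]{LL}. Let $\fs$ be a simple complex Lie algebra with an $\mathfrak{sl}_2$-triple $(e,H,f)$ such that $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$, where $\ad H=2j$ on $\fs_j$.
\begin{enumerate}
\item The space $J=\fs_1$ with the product $\frac12[[x,f],y]$ is a simple Jordan algebra. Every finite-dimensional simple complex Jordan algebra arises in this way.
\item Its generic norm $N$ is an irreducible polynomial, and $[\fs_0,x]=J$ if $N(x)\neq0$.
\item For a suitable choice of simple roots, $H/2$ is the fundamental coweight $\omega^\vee$ of a long simple root $\alpha$. The corresponding fundamental weight $\omega$ satisfies $\omega(H)=\deg N$, and $J$ is an irreducible $\fs_0$-module.
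\end{enumerate}
\end{remark}

\section{Main results}\label{sec:main}

The first result applies to the local ring of any system of algebraic differential equations at an isolated solution, after that solution is translated to zero.

\begin{theorem}\label{thm:exists}
Let $\Bbbk$ be a differential field of characteristic zero. Let $R\ne0$ be a differential $\Bbbk$-algebra differentially generated by finitely many nilpotent elements, and let $\ell_h$ be the dimension of the subalgebra generated by their derivatives of order $\leqslant h$. Then $\ell_{a+b+1}\leqslant\ell_a\ell_b$. The \emph{differential multiplicity}
\[
 \mu:=\lim_{h\to\infty}\ell_h^{1/(h+1)}=\inf_h\ell_h^{1/(h+1)}
\]
exists and does not depend on the generators.

For a fat point, $\ell_h\leqslant m^{h+1}$, and $\mu=m$ if and only if the point is full. If it is not full, then $\ell_h/m^{h+1}$ tends to zero exponentially.
\end{theorem}

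Next comes the classification. Condition~(c) is a form of Ritt's question on the nilpotency index of a derivative~\cite[Appendix, Question~5]{Ri}.

\begin{theorem}\label{thm:main}
Let $A$ be a Gorenstein fat point whose tangent cone is also Gorenstein, for example a homogeneous one. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $A$ is full;
\item $\ell_1=m^2$;
\item $(x')^{2d}\neq0$ in $R$ for some $x\in\fm$;
\item $A\cong A_\varphi$ for a Jordan form $\varphi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bezout}
Suppose that the lowest-degree forms of $f_1,\ldots,f_n\in\CC[x_1,\ldots,x_n]$ have positive degrees $d_1,\ldots,d_n$ and no common zero except the origin. Let $A$ be the local algebra of $f_1=\cdots=f_n=0$ at the origin. Then $\mu\leqslant d_1\cdots d_n$, with equality if and only if $A\cong\CC[y_1,\ldots,y_n]/\langle y_1^{d_1},\ldots,y_n^{d_n}\rangle$.
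\end{corollary}

The necessity of (d) follows from a result about all Gorenstein fat points.

\begin{theorem}\label{thm:structure}
Let $A$ be a Gorenstein fat point satisfying one of the conditions (a), (b), (c). Then $A$ has an algebra grading $A=\bigoplus_{i=0}^{2d}A[i]$ with $A[0]=\CC$, $A[1]=0$, and $A[2d]=\fm^d$ such that:
\begin{enumerate}
\item the operator $H$ equal to $i-d$ on $A[i]$ belongs to an $\mathfrak{sl}_2$-triple $(e,H,f)$ in which $e\in A[2]$ and $f$ has order $\leqslant2$;
\item the map $x\mapsto x^d$ from $A[2]$ to $\fm^d\cong\CC$ is a Jordan form.
\end{enumerate}
If the tangent cone is Gorenstein, then $A$ is generated by $A[2]$.
\end{theorem}

In the plane, the Gorenstein fat points are the isolated intersections of two curves. Here the answer needs no assumption on the tangent cone.

\begin{theorem}\label{thm:plane}
For a Gorenstein fat point $A$ in the plane, conditions (a), (b), (c) are equivalent. They hold if and only if $A\cong\CC[x,y]/I$, where $I$ is supported at the origin and either $I=\langle x^a,y^b\rangle$ or $I$ is stable under an operator
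\begin{equation}\label{eq:bessel}
 \cB=x\partial_x^2+qy\,\partial_x\partial_y-d\,\partial_x+\bigl(\kappa_0x^{q-1}+\kappa_1x^{q/2-1}y\bigr)\partial_y^2 .
\end{equation}
Here $q\geqslant3$ is an integer, $\kappa_0,\kappa_1\in\CC$, and $\kappa_1=0$ if $q$ is odd.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Key technical tool: differential operators from arcs}

Consider the homomorphism $\theta\colon A\otimes A\to R[\![t]\!]$ given by $\theta(a\otimes b)=a\cdot b(t)$. For $x\in\fm$, the relation $x^{d+1}=0$ gives
\begin{equation}\label{eq:top}
 (1\otimes x-x\otimes1)^{2d}=(-1)^d\binom{2d}{d}\,x^d\otimes x^d .
\end{equation}

\begin{lemma}\label{lem:first}
Let $A$ be a fat point with $\ell_1=m^2$. Then $\bigoplus_j\Delta^j/\Delta^{j+1}$ is isomorphic to $R_1$ graded by total order. Moreover, $(x')^{2d}\neq0$ for every $x\in\fm$ with $x^d\neq0$.
\end{lemma}

\begin{proof}
We have $\theta(1\otimes x-x\otimes1)=tx'+O(t^2)$. Hence taking the coefficient of $t^j$ on $\Delta^j$ defines a graded surjection $\bigoplus_j\Delta^j/\Delta^{j+1}\to R_1$. Since $\Delta\subset\fm\otimes A+A\otimes\fm$, we have $\Delta^{2d+1}=0$. So the source has dimension $m^2$, and the map is bijective. It sends the element~\eqref{eq:top} of $\Delta^{2d}$ to $(x')^{2d}$.
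\end{proof}

For Gorenstein $A$, put $K:=\{a\in\fm\mid a\fm^{d-1}=0\}$. This ideal contains $\fm^2$.

\begin{proposition}\label{prop:operators}
Let $A$ be Gorenstein, with $(x')^{2d}\neq0$ for some $x\in\fm$. Let $a_1,\ldots,a_n\in\fm$ be a basis modulo $K$. Then there are operators $\cD_1,\ldots,\cD_n$ on $A$ of order $\leqslant2$ with $\cD_i(a_j)=\delta_{ij}$.
\end{proposition}

\begin{proof}
Applying $\theta$ to~\eqref{eq:top} shows that the coefficient of $t^{2d}$ in $s\cdot s(t)$ is nonzero.

For $a\in\fm$, differentiating $a^{d+1}=0$ gives $a^da'=0$. The elements $a$ with $a^d\neq0$ span $\fm$, so $sa'=0$ for all $a\in\fm$. Thus
\[
 s\cdot a(t)=s\cdot\sum_{i\geqslant2}a^{(i)}t^i/i!\qquad\text{for all }a\in\fm .
\]
Now let $a\in\fm\setminus K$. There are $b_2,\ldots,b_d\in\fm$ such that $ab_2\cdots b_d=cs$ with $c\in\CC^*$. Applying the last formula to each factor, we get
\[
 c\,s\cdot s(t)=2^{-d}\,s\,a''b_2''\cdots b_d''\;t^{2d}+O(t^{2d+1}).
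\]
Therefore $sa''\neq0$.

It follows that the $A$-linear map $A^n\to R$, $(b_i)\mapsto\sum b_ia_i''$, is injective on the socle of $A^n$, and hence injective. Since $A$ is an injective $A$-module, there are $A$-linear maps $\psi_i\colon R\to A$ with $\psi_i(a_j'')=\delta_{ij}$. Put $\cD_i(a):=\psi_i(a'')$. Then
\[
 [\cD_i,a](b)=\cD_i(a)\,b+2\psi_i(a'b').
\]
As an operator applied to $b$, this is a multiplication plus a derivation. So $\cD_i$ has order $\leqslant2$.
\end{proof}

\subsection{From differential operators to Jordan algebras}

\begin{proposition}\label{prop:jordan}
Let $Q=\bigoplus_{i=0}^dQ_i$ be a graded Gorenstein fat point generated by $Q_1$, with Euler derivation $E$. For $j\leqslant1$, let $\fg_j$ be the space of operators on $Q$ of degree $j$ and order $\leqslant1-j$. Assume that for every nonzero $x\in Q_1$ there is $\cD\in\fg_{-1}$ with $\cD(x)\neq0$. Then:
\begin{enumerate}
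\item $\dim\fg_{-1}=\dim Q_1$;
\item there is an $\mathfrak{sl}_2$-triple $(e,2E-d,f)$ with $e\in\fg_1$ and $f\in\fg_{-1}$;
\item the form $\varphi$ on $Q_1$ defined by $x^d=\varphi(x)s$ is a Jordan form.
\end{enumerate}
\end{proposition}

\begin{proof}
The sum $\fg:=\bigoplus_{j\leqslant1}\fg_j$ is a Lie subalgebra of $\End Q$. We have $\fg_1=Q_1$, and $\fg_0$ is spanned by the scalars and the derivations of degree zero. Every ideal of $\fg$ is graded, because $E\in\fg$.

\smallskip
\textbf{Claim.} \emph{An ideal $\mathfrak a\subset\fg$ with $\mathfrak a_1=0$ consists of scalars.}

An operator commuting with $Q_1$ is a multiplication. Hence $\mathfrak a_0$ consists of scalars. For $\cD\in\mathfrak a_{-1}$ and $x\in Q_1$, the commutator $[\cD,x]$ is then a scalar of trace zero, so it vanishes. Thus $\cD$ is a multiplication of negative degree, and $\cD=0$. Descending induction gives $\mathfrak a_j=0$ for all $j<0$, which proves the claim.
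\smallskip

Let $\mathfrak r$ be the solvable radical of $\fg$, and let $M\subset Q$ be a maximal proper $\fg$-submodule. The ideal $[\fg,\mathfrak r]$ annihilates every finite-dimensional simple module~\cite[Ch.~I, \S5.3]{Bo}. If $x\in\mathfrak r_1$, then $x=[E,x]$ annihilates $Q/M$, so $x=x\cdot1\in M$. If $x\ne0$, our assumption gives $1\in M$, and then $M=Q$, a contradiction. So $\mathfrak r_1=0$, and $\mathfrak r=\CC$ by the claim.

Consequently $\fg=\CC\oplus\fs$, where the traceless part $\fs$ is graded and semisimple. The Killing form pairs $\fs_j$ with $\fs_{-j}$. Hence $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$, and (1) holds.

Choose $e\in Q_1$ with $e^d\neq0$. The graded Jacobson--Morozov lemma gives a triple $(e,H,f)$ with $H\in\fs_0$ and $f\in\fs_{-1}$. Since $f(1)=0$ and $e^d\neq0=e^{d+1}$, we have $H(1)=-d$. So $\delta:=H+d$ is a derivation. It agrees with $\ad H$ on $Q_1$, and $\delta(s)=2d\cdot s$.

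As $(\ad e)^3=0$ on $\fs$, the eigenvalues of $\delta$ on $Q_1$ are integers not exceeding $2$. Let $y\in Q_1$ be an eigenvector. Since $Q$ is Gorenstein, there are eigenvectors $y_2,\ldots,y_d\in Q_1$ with $yy_2\cdots y_d\neq0$. These $d$ eigenvalues add up to $2d$, so each is $2$. Thus $\delta=2E$, which proves~(2).

By the claim, every simple ideal of $\fs$ meets $\fs_1$ nontrivially. Projecting the triple to these ideals and using Remark~\ref{rem:tkk}, we write $Q_1=J_1\oplus\cdots\oplus J_r$ with simple Jordan algebras $J_i$, whose norms we denote by $N_i$. The derivations in $\fg_0$ generate a group of graded automorphisms of $Q$, and this group preserves the zero set of $\varphi$. By Remark~\ref{rem:tkk}(2), every point with $N_1\cdots N_r\neq0$ has an open orbit, so $\varphi$ does not vanish there. Therefore $\varphi$ is a scalar multiple of $N_1^{k_1}\cdots N_r^{k_r}$. If $k_i=0$, then $J_iQ_{d-1}=0$, which is impossible in a Gorenstein algebra.
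\end{proof}

We now remove the homogeneity assumption. The algebra $Q$ in the next proof is the first term of Iarrobino's symmetric decomposition~\cite{Ia}.

\begin{proposition}\label{prop:grading}
The conclusions of Theorem~\ref{thm:structure} hold under condition (c).
\end{proposition}

\begin{proof}
\emph{Step 1: a homogeneous quotient.}
In the tangent cone $G$, consider the ideal $\cK$ with components $\cK_i=\{g\in G_i\mid gG_{d-i}=0\}$. The quotient $Q:=G/\cK$ is Gorenstein of socle degree $d$, and $Q_1=\fm/K$.

An operator on $A$ that maps each $\fm^i$ into $\fm^{i+j}$ induces an operator of degree $j$ on $G$. Let $\fh\subset\End G$ be the graded Lie algebra generated by $G_1$ and by the operators of degree $-1$ induced by operators of order $\leqslant2$. Taking commutators, we see that each element of $\fh_j$ is induced by an operator of order $\leqslant1-j$, and has order $\leqslant 1-j$ itself.

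The algebra $\fh$ preserves $\cK$. This is clear for $\fh_1$, and for $\fh_0$ it follows from the Leibniz rule. Let $\cD\in\fh_{-1}$, $g\in\cK_i$, and $y_1,\ldots,y_{d-i+1}\in G_1$. We have $\cD(y_1\cdots y_{d-i+1}g)=0$, as $G_{d+1}=0$. Commuting $\cD$ past the $y_j$ gives $y_1\cdots y_{d-i+1}\cD(g)\in\cK_d=0$. So $\cD(g)\in\cK$.

Thus $\fh$ acts on $Q$. By Proposition~\ref{prop:operators}, the elements of $\fh_{-1}$ induce all linear forms on $Q_1$. Proposition~\ref{prop:jordan} therefore applies to $Q$. By its part~(1), the image of $\fh$ contains the triple from its part~(2).

\emph{Step 2: a triple on $G$.}
The preimage in $\fh$ of the span of this triple is a graded Lie algebra. A reductive group of automorphisms of a Lie algebra preserves some Levi subalgebra~\cite{Mo}, so the preimage has a graded Levi subalgebra. One of its simple ideals maps isomorphically onto $\mathfrak{sl}_2$. We obtain a triple $(\bar e,\bar H,\bar f)$ in $\fh$, of degrees $1,0,-1$, lifting the triple on $Q$. The operator $\bar\delta:=\bar H+d$ is a diagonalizable derivation of $G$ with integer eigenvalues. It equals $2$ on $Q_1$ and $2d$ on $G_d=Q_d$.

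Suppose that $y\in G_1$ is an eigenvector of $\bar\delta$ with eigenvalue $i\leqslant1$. Its $\bar H$-weight is $i-d\leqslant0$, so $\bar e^{\,d-i}y\neq0$. This element lies in $G_{d-i+1}$, which forces $i=1$. It is then an element of $G_d$ with eigenvalue $2d-1$, a contradiction. Hence all eigenvalues of $\bar\delta$ on $G_1$ are at least $2$.

\emph{Step 3: a triple on $A$.}
Some derivation of $A$ induces $\bar\delta$. Its semisimple part $\delta$ is a derivation that also induces $\bar\delta$. The eigenspaces $A[i]$ of $\delta$ give a grading with $A[0]=\CC$ in which $\fm$ has weights $\geqslant2$. Put $H:=\delta-d$. Lift $\bar e$ to $e\in\fm$, and lift $\bar f$ to an operator $F$ of order $\leqslant2$. Passing to homogeneous components, we may assume that $e$ and $F$ have weights $2$ and $-2$.

Each map $e^i\colon A[d-i]\to A[d+i]$ is bijective, because its associated graded map is. Hence the top component of $A$ is $A[2d]=\CC e^d=\fm^d$, and $(e,H)$ extends to a triple $(e,H,f)$ in $\End A$. Consider
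\[
 \eta:=[e,F]-H=[e,F-f].
\]
This operator has order $\leqslant1$ and weight zero, and it maps $\fm^i$ into $\fm^{i+1}$. So $\eta(1)\in A[0]\cap\fm=0$ and $\eta(e)\in A[2]\cap\fm^2=0$. Thus $\eta$ is a derivation commuting with $e$, and $(\ad e)^2(F-f)=0$. But $(\ad e)^2$ is injective in weight $-2$. So $f=F$, which proves Theorem~\ref{thm:structure}(1).

\emph{Step 4: the component of weight two.}
The map $A[2]\to\fm/K=Q_1$ is onto, because $\bar\delta=2$ on $Q_1$. It is also injective. This is clear for $d=1$. For $d\geqslant2$, a nonzero $y\in A[2]$ has a nonzero product with $A[2d-2]=e^{d-2}A[2]\subset\fm^{d-1}$, so $y\notin K$. Theorem~\ref{thm:structure}(2) now follows from Proposition~\ref{prop:jordan}(3). Finally, if $G$ is Gorenstein, then $K=\fm^2$, so $A[2]$ generates $A$.
\end{proof}

\subsection{Upper bounds for the dimension}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
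Let $R_h$ be the subalgebra in the statement. It is finite-dimensional, since derivatives of nilpotent elements are nilpotent. Let $W\subset R[\![t]\!][t^{-1}]$ be the $\Bbbk(\!(t)\!)$-span of the products $u\cdot v(t)$ with $u\in R_a$ and $v\in R_b$. The Taylor map is a ring homomorphism sending $\Bbbk$ into $\Bbbk[\![t]\!]$. So $W$ is an algebra of dimension at most $\ell_a\ell_b$.

The constant terms of the elements of $W\cap R[\![t]\!]$ form a $\Bbbk$-algebra $W_0\supset R_a$. Series with $\Bbbk$-independent constant terms are $\Bbbk(\!(t)\!)$-independent, so $\dim W_0\leqslant\ell_a\ell_b$. For a generator $x$ and $0\leqslant j\leqslant b$, the series
\[
 \frac{d^j}{dt^j}\Bigl(t^{-a-1}\Bigl(x(t)-\sum_{i=0}^a x^{(i)}\frac{t^i}{i!}\Bigr)\Bigr)
\]
lies in $W$, and its constant term is a nonzero multiple of $x^{(a+1+j)}$. Hence $R_{a+b+1}\subset W_0$, and $\ell_{a+b+1}\leqslant\ell_a\ell_b$.

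Fekete's lemma gives the formula for $\mu$. Another set of generators gives subalgebras $\widetilde R_h$ with $\widetilde R_h\subset R_{h+c}$ and $R_h\subset\widetilde R_{h+c}$ for a constant $c$, so it gives the same $\mu$. For a fat point, $\ell_0=m$, and therefore $\ell_h\leqslant m^{h+1}$. If one of these inequalities is strict, then $\mu<m$, which gives the exponential decay.
\end{proof}

\subsection{Lower bounds for the dimension: Jordan forms}

We use the notation of Remark~\ref{rem:tkk} and fix $k\geqslant1$. The next lemma is known (see~\cite{LL,NW}); we recall the argument.

\begin{lemma}\label{lem:module}
Let $M$ be the simple $\fs$-module with a lowest weight vector $v$ of weight $-k\omega$. Then $M=\Sym(J)v$, and the annihilator of $v$ in $\Sym(J)$ is $\Ann N^k$.
\end{lemma}

\begin{proof}
The line $\CC v$ is stable under $\fs_{-1}+\fs_0$, so $M=\Sym(J)v$ is a graded quotient of $\Sym(J)$. The operator $H$ equals $2i-k\deg N$ in degree $i$. By the symmetry of $\mathfrak{sl}_2$-weights, the top component has degree $k\deg N$ and dimension one. In a simple module, the vectors annihilated by $\fs_1$ form the top component, so the quotient is Gorenstein. Its dual form is semi-invariant under $\fs_0$. By Remark~\ref{rem:tkk}(2), it is a scalar multiple of a power of $N$, and its degree is $k\deg N$.
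\end{proof}

\begin{proposition}\label{prop:demazure}
If $\varphi$ is a Jordan form, then $A_\varphi$ is full.
\end{proposition}

\begin{proof}
The algebra $A_\varphi$ is the tensor product of the algebras $A_{N_i^{k_i}}$, and $\ell_h$ is multiplicative in tensor products. So we may assume that $\varphi=N^k$.

Let $\widehat\fs=\fs[z^{\pm1}]\oplus\CC\mathbf c$ be the affine Lie algebra, defined using the normalized invariant form. Let $v$ be the highest weight vector of its integrable simple module of highest weight $k\Lambda_0$. Thus $\fs[z]v=0$ and $\mathbf cv=kv$. Let $\tau$ be the automorphism of $\widehat\fs$ that fixes $\mathbf c$ and satisfies
\[
 \tau(xz^i)=xz^{i-j}\quad(x\in\fs_j,\ (i,j)\neq(0,0)),\qquad \tau(x)=x-(\omega^\vee,x)\,\mathbf c\quad(x\in\fs_0).
\]
The space $V_p:=U(\tau^p(\fs[z]))v$, with the action twisted by $\tau^p$, is the Demazure module $V_{-p\omega^\vee}(k\Lambda_0)$. Theorem~1 of~\cite{FLi} states that, for dominant coweights $\lambda_1,\ldots,\lambda_p$, the module $V_{-(\lambda_1+\cdots+\lambda_p)}(k\Lambda_0)$ is isomorphic over $\fs$ to $\bigotimes_iV_{-\lambda_i}(k\Lambda_0)$. Hence $\dim V_p=(\dim V_1)^p$.

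The subalgebra $J[z^{\pm1}]$ is abelian. Take a basis $\bx$ of $J$, and let $\CC[\bx^{(\infty)}]$ act by $x^{(i)}\mapsto i!\,xz^{-i-1}$. The Poincar\'e--Birkhoff--Witt theorem gives $V_p=\CC[\bx^{(\leqslant p-1)}]\,v$. In particular, $V_1$ is a finite-dimensional module generated over $\tau(\fs)$ by the lowest weight vector $v$ of weight $-k\omega$. By Lemma~\ref{lem:module}, we have $\dim V_1=m$, and $I=\Ann N^k$ annihilates $v$.

The Sugawara operator $L_{-1}$ satisfies $L_{-1}v=0$ and $[L_{-1},x^{(i)}]=x^{(i+1)}$. So the annihilator of $v$ is a differential ideal, and it contains $I^{(\infty)}$. Therefore $\ell_h\geqslant\dim V_{h+1}=m^{h+1}$. Theorem~\ref{thm:exists} gives the opposite inequality.
\end{proof}

\subsection{Lower bounds for the dimension: the plane}

The tangent cones of the ideals stable under~\eqref{eq:bessel} will turn out to be the monomial algebras
\[
 T=T(d,q,k):=\CC[x,y]\big/\bigl\langle y^{k+1},\ x^{d-qj+1}y^j\ (0\leqslant j\leqslant k)\bigr\rangle,\qquad qk\leqslant d.
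\]
Call a differential monomial of degree $r$ in one variable \emph{$c$-fair} if all its factors have order at least $r-1+c$. For $c=0$ these are the \emph{fair} monomials of~\cite{AP1}. They are the standard monomials of $\langle x^2\rangle^{(\infty)}$ for the lexicographic ordering with $x<x'<\cdots$ \cite[Theorem~3.3 and Corollary~3.4]{AP1}.

\begin{lemma}\label{lem:independent}
Consider the monomials $v_1\cdots v_k\,u_1\cdots u_d$, where each $v_a$ is fair in $y$, each $u_b$ is $c_b$-fair in $x$, and the list $c_1,\ldots,c_d$ consists of $q$ copies of each $\deg v_a$ and $d-qk$ zeros. The distinct monomials of this form are linearly independent in $R(T)$.
\end{lemma}

\begin{proof}
Order monomials by the total order in $y$, then lexicographically in $y$, and then lexicographically in $x$. By a \emph{functional} we mean a nonzero linear form $\lambda$ on $\CC[x^{(\infty)},y^{(\infty)}]$ that vanishes on all but finitely many monomials. Let $\low\lambda$ be the least monomial on which it does not vanish. It suffices to realize each of our monomials as $\low\lambda$ for a functional that factors through $R(T)$.

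Define the product of functionals as the dual of the comultiplication for which all $x^{(i)}$ and $y^{(i)}$ are primitive. Then $(\lambda_1\lambda_2)(u)$ is a sum, with positive coefficients, of $\lambda_1(u_1)\lambda_2(u_2)$ over the factorizations $u=u_1u_2$. So $\low$ is multiplicative.

For a fair monomial $u$ in $x$, take the coefficient of $u$ in the normal form modulo $\langle x^2,y\rangle^{(\infty)}$. This is a functional with $\low=u$, homogeneous in degree and in total order. The same construction applies with $x$ and $y$ interchanged.

A functional of degree $n$ in $x$ and $r$ in $y$ is the same thing as a polynomial
\[
 \lambda\bigl(x(z_1)\cdots x(z_n)\,y(w_1)\cdots y(w_r)\bigr)
\]
that is symmetric in the $z_i$ and in the $w_j$. The functional annihilates $\langle x^ay^b\rangle^{(\infty)}$ exactly when this polynomial vanishes whenever $a$ of the $z_i$ and $b$ of the $w_j$ all coincide.

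Let $g(w)$ correspond to a fair monomial $v$ in $y$ of degree $r$. Let $F(z)$ correspond to the product of the functionals of $q$ fair monomials in $x$; this product annihilates $\langle x^{q+1}\rangle^{(\infty)}$. Then
\[
 g(w)\,F(z)\prod_{i,j}(z_i-w_j)
\]
defines a functional on $R(T_0)$, where $T_0=\CC[x,y]/\langle y^2,xy,x^{q+1}\rangle$. The part of least degree in $w$ is $g(w)F(z)\prod_iz_i^r$. So $\low$ of this functional is $v$ times the $q$ given monomials with all orders raised by $r$. Every product of $v$ with $q$ monomials that are $r$-fair arises in this way.

Multiply $k$ such functionals and $d-qk$ functionals on $R(T_1)$, where $T_1=\CC[x,y]/\langle x^2,y\rangle$. The relations of $T$ hold for the sum of the copies of $x$ and the sum of the copies of $y$ in $T_0^{\otimes k}\otimes T_1^{\otimes(d-qk)}$. Hence the product factors through $R(T)$, as required.
\end{proof}

We count these monomials by a variant of the Durfee dissection of Andrews~\cite{An}. Let $\Pi$ be the set of tuples $(b,r,a,c)$ of nonnegative integers such that $r$ is even if $b=0$, and
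\[
 b+\lfloor r/2\rfloor\leqslant k,\qquad a\leqslant d-q\bigl(b+\lfloor r/2\rfloor\bigr),\qquad c\leqslant qb+2a .
\]

\begin{lemma}\label{lem:trapezoid}
The algebra $T$ is full, and $w(T)=\sum_{(b,r,a,c)\in\Pi}(r+c)$.
\end{lemma}

\begin{proof}
Fix $p\geqslant c_1\geqslant\cdots\geqslant c_n\geqslant0$. Call a product $u_1\cdots u_n$ of $c_i$-fair monomials \emph{nested} if all factors of $u_1$ have order less than $p$, and all factors of $u_{i+1}$ have order less than $c_i+\deg u_i$.

A nested product determines $u_1,\ldots,u_n$. Indeed, $u_1$ consists of its $r$ highest factors, where $r$ is maximal such that these factors form a $c_1$-fair monomial; then we continue with $u_2\cdots u_n$. There are $\binom{p-c_1}{r}$ choices for $u_1$ of degree $r$. Induction on $n$ and the binomial theorem show that the number of nested products is
\begin{equation}\label{eq:count}
 \prod_{i=1}^p\bigl(1+\#\{b\mid c_b<i\}\bigr).
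\end{equation}

The number of nested products $v_1\cdots v_k$ of fair monomials of degrees $r_1\geqslant\cdots\geqslant r_k$ is $\binom{p}{r_1}\binom{r_1}{r_2}\cdots\binom{r_{k-1}}{r_k}$. This is the number of rearrangements of the sequence $j_i:=\#\{a\mid r_a\geqslant i\}$, $1\leqslant i\leqslant p$. For the corresponding list $c_1,\ldots,c_d$, the number~\eqref{eq:count} is $\prod_i(d-qj_i+1)$. Lemma~\ref{lem:independent} now gives
\[
 \ell_{p-1}\geqslant\sum_{j_1,\ldots,j_p=0}^k\ \prod_{i=1}^p(d-qj_i+1)=(\dim T)^p .
\]
By Theorem~\ref{thm:exists}, $T$ is full, and the monomials we counted form a basis of $R_{p-1}(T)$.

Take $p=2$. Suppose that $i$ of the $v_a$ have degree $2$ and $b$ of them have degree $1$. Their nested product is $(y')^{2i}y^b$ or, if $b>0$, possibly $(y')^{2i+1}y^{b-1}$. Let $r$ be the exponent of $y'$, and put $L=d-q(i+b)$. The part in $x$ is a product of $qb$ monomials from $\{1,x'\}$ and $L$ monomials from $\{1,x,x',(x')^2\}$. So it is $x^{L-a}(x')^c$ with $0\leqslant a\leqslant L$ and $c\leqslant qb+2a$. There are $(L+1)(L+qb+1)$ such monomials, and by~\eqref{eq:count} all of them occur. Thus the basis of $R_1(T)$ is indexed by $\Pi$, with total orders $r+c$. Lemma~\ref{lem:first} gives the formula for $w(T)$.
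\end{proof}

The next proposition lifts fullness from the tangent cone, in any number of variables.

\begin{proposition}\label{prop:transfer}
Let $A$ be a fat point with tangent cone $G$. If $G$ is full and $w(A)\leqslant w(G)$, then $A$ is full.
\end{proposition}

\begin{proof}
Write $A=\CC[\bx]/I$ with $\bx$ a basis of $\fm$ modulo $\fm^2$. We use the same letters for the generators of $G$. Put $S=\CC[t_1,\ldots,t_p]$ and $V=\prod_{i<j}(t_i-t_j)$.

\emph{Step 1: interpolation.}
Let $C$ be $A$ or $G$. For a generator $x$, let $L_x(z)$ be the polynomial of degree less than $p$ over $C^{\otimes p}\otimes S[V^{-1}]$ whose value at $t_i$ is the copy of $x$ in the $i$-th tensor factor. Write it in Newton's form:
\[
 L_x(z)=\sum_{i=0}^{p-1}x_{[i]}\,(z-t_1)\cdots(z-t_i).
\]
Let $B_p(C)$ be the $S$-algebra generated by all the divided differences $x_{[i]}$. It is also generated by the coefficients of the $L_x$, so it is stable under simultaneous permutations of the $t_i$ and the tensor factors. There is an inclusion $B_p(C)\subset B_{p+1}(C)$ that preserves the $x_{[i]}$.

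Let $\fp\subset S$ be a prime of height one. If $V\notin\fp$, then $B_p(C)_\fp=C^{\otimes p}\otimes S_\fp$. If $\fp=\langle t_1-t_2\rangle$, then Newton's formula shows that $B_p(C)_\fp$ is generated by $C^{\otimes p}$ and the $x_{[1]}$. Hence
\[
 B_p(C)_\fp=\sum_j(t_1-t_2)^{-j}\,\Delta^j\otimes C^{\otimes(p-2)}\otimes S_\fp .
\]
We compute determinants with respect to a $\CC$-basis of $C^{\otimes p}$. By the last formula and symmetry, for each $\fp=\langle t_i-t_j\rangle$ the determinant of a basis of $B_p(C)_\fp$ has a pole of order $m^{p-2}w(C)$.

\emph{Step 2: a basis for $G$.}
Choose sets of monomials $\cM_1\subset\cM_2\subset\cdots$ in the variables $x^{(i)}/i!$ such that $\cM_p$ is a basis of $R_{p-1}(G)$. Then $|\cM_p|=m^p$. Substituting $x_{[i]}$ for $x^{(i)}/i!$, we also regard these monomials as elements of $B_p(C)$.

The map $a_1\otimes\cdots\otimes a_p\mapsto a_1(t_1)\cdots a_p(t_p)$ induces a homomorphism $B_p(G)\to R(G)[\![t_1,\ldots,t_p]\!]$. The image of $x_{[i]}$ has constant term $x^{(i)}/i!$. Apply coefficientwise $m^p$ linear forms on $R(G)$ dual to $\cM_p$. Their values on the images of $\cM_p$ form a matrix that is invertible over $\CC[\![t_1,\ldots,t_p]\!]$. So $\cM_p$ is a basis of $G^{\otimes p}\otimes\CC(t_1,\ldots,t_p)$, and the coordinates of any monomial in the $x_{[i]}$ are power series. These coordinates are also homogeneous rational functions, hence polynomials. Thus $\cM_p$ is an $S$-basis of $B_p(G)$. By Step~1, its determinant is a nonzero constant times $V^{-m^{p-2}w(G)}$.

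\emph{Step 3: the same basis for $A$.}
The matrix of $\cM_p\subset B_p(A)$ is block triangular with respect to the powers of the maximal ideal of $A^{\otimes p}$. Its diagonal blocks are those of the matrix for $G$, so the determinant is the same. Let $B'\subset B_p(A)$ be the free module spanned by $\cM_p$. Since $w(A)\leqslant w(G)$, Step~1 gives $B'_\fp=B_p(A)_\fp$ for every $\fp$ of height one. A free $S$-module is the intersection of these localizations, so $B'=B_p(A)$.

\emph{Step 4: an arc.}
The algebra $F_p:=B_p(A)/\langle t_1,\ldots,t_p\rangle$ has basis $\cM_p$. Therefore the maps $F_p\to F_{p+1}$ are injective. For $g\in I$, the polynomial $g(L_{x_1}(z),\ldots,L_{x_n}(z))$ vanishes at every $t_i$. So it is divisible by $\prod_i(z-t_i)$ in $B_p(A)[z]$, and by $z^p$ in $F_p[z]$. Consequently $x^{(i)}/i!\mapsto x_{[i]}$ defines a homomorphism $R(A)\to\bigcup_pF_p$. It maps $R_{p-1}$ onto $F_p$, so $\ell_{p-1}\geqslant m^p$.
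\end{proof}

\begin{proposition}\label{prop:plane}
Let $A=\CC[x,y]/I$ be a Gorenstein fat point at the origin, with $I$ stable under~\eqref{eq:bessel}. Then $A$ is full.
\end{proposition}

\begin{proof}
The operators $e=x$, $H=[\cB,x]=2x\partial_x+qy\partial_y-d$, and $f=-\cB$ form an $\mathfrak{sl}_2$-triple on $A$. In particular, $A$ is graded, with $x$ and $y$ of weights $2$ and $q$.

Write $A/xA=\CC[y]/\langle y^{k+1}\rangle$. Since $A=\ker f\oplus xA$, there are homogeneous lowest weight vectors $P_j\equiv y^j\pmod{xA}$ for $0\leqslant j\leqslant k$, and
\[
 A=\bigoplus_{j=0}^kM_j,\qquad M_j=\CC[x]P_j\cong\CC[x]/\langle x^{d-qj+1}\rangle .
\]
As $q>2$, every monomial of weight $qj$ other than $y^j$ has degree greater than $j$. So the relations of $T=T(d,q,k)$ hold in the tangent cone of $A$. Comparing dimensions, we see that the tangent cone is $T$. By Lemma~\ref{lem:trapezoid} and Proposition~\ref{prop:transfer}, it remains to prove that $w(A)\leqslant\sum_\Pi(r+c)$.

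Since $A$ is Gorenstein, the space of operators of order $\leqslant j$ has the same dimension as $(A\otimes A)/\Delta^{j+1}$. Hence $w(A)$ is at most the sum of the orders of the elements of any basis of $\End_\CC A$. We will construct a suitable basis.

Multiplication by $y$ is a highest weight vector of weight $q$ in $\End_\CC A$. By the Clebsch--Gordan rule, $yM_j\subset M_{j-1}+M_j+M_{j+1}$. For $j<k$, the component of $yP_j$ in $M_{j+1}$ is $P_{j+1}$. For $j\geqslant1$, its component in $M_{j-1}$ is $\gamma_jx^qP_{j-1}$ with $\gamma_j\in\CC$. We have $\gamma_j\neq0$, since otherwise $M_j+\cdots+M_k$ would be a nonzero ideal not containing the socle $\CC x^d\subset M_0$.

The Casimir operator $\Omega=4ef+(H-1)^2$ has order $\leqslant2$ and equals $\omega_j:=(d-qj+1)^2$ on $M_j$. Put
\[
 Y_{b,r}:=(\ad\Omega)^r(y^b)\quad(b\geqslant1),\qquad Y_{0,r}:=\Omega^{r/2}\quad(r\text{ even}).
\]
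The operator $Y_{b,r}$ commutes with $x$, has weight $qb$, and has order $\leqslant r$.

\smallskip
\textbf{Claim.} \emph{The operators $x^aY_{b,r}$ with $(b,r,a,0)\in\Pi$ form a basis of $\End_{\CC[x]}A$.}

Filter $\End_{\CC[x]}A=\bigoplus_{i,j}\Hom_{\CC[x]}(M_i,M_j)$ by $|i-j|$. The components of $Y_{b,r}$ have $|i-j|\leqslant b$. Fix $b\geqslant1$. The modules $\Hom_{\CC[x]}(M_j,M_{j+b})$ and $\Hom_{\CC[x]}(M_{j+b},M_j)$ are cyclic of length $d-q(j+b)+1$. They are generated by the corresponding components of $y^b$, because all $\gamma_i$ are nonzero. On them, $\ad\Omega$ acts by the scalars
\[
 \mp(\omega_j-\omega_{j+b})=\mp qb\,(2d+2-2qj-qb),\qquad 0\leqslant j\leqslant k-b,
\]
which are pairwise distinct.

Now fix $a$ as well, and let $\nu$ be the number of $j\geqslant0$ with $j+b\leqslant k$ and $a\leqslant d-q(j+b)$. Exactly $2\nu$ of the above generators survive multiplication by $x^a$. The condition $(b,r,a,0)\in\Pi$ says that $0\leqslant r<2\nu$. So the components of the $x^aY_{b,r}$ with $|i-j|=b$ form an invertible Vandermonde matrix. For $b=0$, the same argument uses the distinct scalars $\omega_j$. The claim is proved.
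\smallskip

The claim gives a basis of the highest weight vectors of $\End_\CC A$, in which $x^aY_{b,r}$ has weight $qb+2a$. Therefore the operators $(\ad f)^c(x^aY_{b,r})$ with $(b,r,a,c)\in\Pi$ form a basis of $\End_\CC A$. Since $f$ has order $\leqslant2$, their orders are at most $r+c$. This is the required bound.
\end{proof}

\subsection{Putting everything together: proofs of the main results}

Theorem~\ref{thm:exists} was proved above. For every fat point, (a) implies (b) by definition, and (b) implies (c) by Lemma~\ref{lem:first}. So Theorem~\ref{thm:structure} follows from Proposition~\ref{prop:grading}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (c). By Theorem~\ref{thm:structure}, $A$ is graded and generated by $A[2]$, and its dual form is a Jordan form. This is (d). By Proposition~\ref{prop:demazure}, (d) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bezout}]
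The lowest-degree forms are a regular sequence, so they define the tangent cone $G$, and $m=d_1\cdots d_n$. The case $m=1$ is trivial. Theorem~\ref{thm:exists} gives the inequality. The algebra $\CC[y_1,\ldots,y_n]/\langle y_1^{d_1},\ldots,y_n^{d_n}\rangle$ is full, since its dual form is a monomial.

Conversely, let $\mu=m$. Then $A\cong G\cong\bigotimes_iA_{N_i^{k_i}}$ by Theorem~\ref{thm:main}. This algebra is a complete intersection, so each factor is one. Consider a factor $A_{N^k}$. We use Lemma~\ref{lem:module} and the usual presentation of a finite-dimensional simple module. They show that $\Ann N^k$ is generated by the $(k+1)$-st powers of the vectors in the orbit of the root vector $e_\alpha$ under the group of $\fs_0$. The minimal number of relations is thus the value at $k+1$ of the Hilbert function of the orbit closure.

This closure is an irreducible cone spanning $J$. If $\dim J>1$, the cone has dimension at least two, so its Hilbert function is strictly increasing. Then there are more than $\dim J$ relations, a contradiction. Hence every $J_i$ is one-dimensional, and $A$ is defined by powers of variables. The Hilbert series of $G$ determines the exponents.
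\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The listed algebras are full by Propositions~\ref{prop:demazure} and~\ref{prop:plane}. Conversely, assume (c) and apply Theorem~\ref{thm:structure}. Suppose first that $A[2]$ generates $A$. Then $A=A_\varphi$ for a Jordan form in at most two variables. Such a form is a monomial, so $A\cong\CC[x,y]/\langle x^a,y^b\rangle$.

Otherwise, $A$ is generated by $x:=e$ and a homogeneous element $y$ of weight $q\geqslant3$. Since $A=\ker f\oplus xA$, we may assume that $f(y)=0$. Let $\pi\colon\CC[x,y]\to A$ be the projection. The relation $[e,f]=H$ shows that $-f\circ\pi$ and $\pi\circ\cB$ agree on $1,x,y,x^2,xy$. The element $f(y^2)$ has weight $2q-2$, so we can choose $\kappa_0$ and $\kappa_1$ such that they agree on $y^2$ too. Two differential operators $\CC[x,y]\to A$ of order $\leqslant2$ that agree in degrees $\leqslant2$ are equal. Hence $\cB$ preserves $\ker\pi$.
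\end{proof}

\section{Examples and open questions}\label{sec:examples}

\subsection{Examples}

Table~\ref{tab} lists the full points $A_N$ attached to the simple Jordan algebras. The multiplicity $m$ is the dimension of the module in Lemma~\ref{lem:module} for $k=1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Norm $N$ & $\fs$ & $m$\\ \hline
a variable & $\mathfrak{sl}_2$ & $2$\\
quadratic form in $n\geqslant3$ variables & $\mathfrak{so}_{n+2}$ & $n+2$\\
symmetric $r\times r$ determinant & $\mathfrak{sp}_{2r}$ & $\frac1{r+2}\binom{2r+2}{r+1}$\\
$r\times r$ determinant & $\mathfrak{sl}_{2r}$ & $\binom{2r}{r}$\\
$2r\times2r$ Pfaffian, $r\geqslant2$ & $\mathfrak{so}_{4r}$ & $2^{2r-1}$\\
Cartan cubic & $\mathfrak e_7$ & $56$\\ \hline
\end{tabular}
\medskip
\caption{Full fat points from simple Jordan algebras}\label{tab}
\end{table}

\begin{example}
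The ideal $\langle x^2,y^2,xz,yz,z^2-xy\rangle$ is dual to a nondegenerate ternary quadratic form. The values $5,25,125$ found for it in~\cite[\S5.2]{AP1} are therefore exact, and $\ell_h=5^{h+1}$ for all $h$.

The complete intersection $\langle xy,x^3-y^3\rangle$ is dual to a binary cubic with three distinct linear factors, which is not a Jordan form. So $\ell_1\leqslant35$ and $\mu\leqslant\sqrt{35}$, whereas $m=6$.
\end{example}

\begin{example}
An ideal is stable under~\eqref{eq:bessel} if it contains $\cB(g)$, $\cB(xg)$, and $\cB(yg)$ for each generator $g$. With $\kappa_1=0$, this holds in the following two cases:
\[
 \langle xy,\ y^2-x^q\rangle\ \ (d=q,\ \kappa_0=-q/2),\qquad \langle x^2y,\ y^2-x^3\rangle\ \ (d=4,\ q=3,\ \kappa_0=-3).
\]
These define the Milnor algebras of the singularities $D_{q+2}$ and $E_7$. The Milnor algebras of $A_n$, $D_4$, $E_6$, and $E_8$ are defined by powers of variables in suitable coordinates. So~\eqref{eq:series} holds for the Milnor algebras of all simple singularities. The two displayed families also show that the assumption on the tangent cone in Theorem~\ref{thm:main} cannot be dropped.
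\end{example}

\subsection{Open questions}

Suppose that a Gorenstein fat point has embedding dimension at least three and a tangent cone that is not Gorenstein. In this case Theorem~\ref{thm:structure} gives necessary conditions for fullness, but we do not know whether they are sufficient.

\begin{question}
Does $\ell_1=m^2$ imply~\eqref{eq:series} for every Gorenstein fat point? Does it do so for every fat point?
\end{question}

\begin{question}
What is the differential multiplicity of $A_\varphi$ for a general form $\varphi$ of given degree in a given number of variables?
\end{question}

\end{document}
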